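\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\roman*)}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\phi}{\varphi}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\iKM}{\hat{\mathrm{K}}^{\mathrm{M}}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\pr}{pr}
\newcommand{\df}[1]{\textsc{#1}}
\newcommand{\step}[1]{\vspace{6pt}\noindent\textbf{#1}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
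\newtheorem{thm}[defin]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Unique divisibility of the Gersten kernel]{Unique divisibility of the Gersten kernel in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\O$ be a henselian discrete valuation ring with quotient field $F$ and arbitrary residue field. We prove that the kernels of $\K_n\O\to\K_nF$ and $\iKM_n\O\to\KM_nF$ are uniquely divisible for all $n$, so that both maps are injective on torsion. For algebraic K-theory the same holds for henselian unramified regular local rings of any dimension. We deduce that the Gersten conjecture for the algebraic K-theory of discrete valuation rings, henselian or not, is equivalent to its version with rational coefficients. The rational version remains open.
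\end{abstract}

\maketitle

\section{Introduction}

Write $\K_*$ for algebraic K-theory and $\iKM_*$ for the improved Milnor K-theory of \df{Gabber} and \df{Kerz} \cite{kerz}. For a discrete valuation ring $\O$ with quotient field $F$, the Gersten conjecture \cite{gersten} and its Milnor analogue assert that the maps
\[
\K_n\O\longrightarrow\K_nF\qquad\text{and}\qquad\iKM_n\O\longrightarrow\KM_nF
\]
are injective. Both are theorems if $\O$ contains a field \cite{quillen,panin,kerz}. In mixed characteristic they are open for $n\geq3$. By work of \df{Gillet} and \df{Levine} \cite{gillet_levine} and of \df{Skalit} \cite{skalit}, the first of them is all that is missing for the Gersten conjecture for unramified regular local rings. For ramified rings of dimension two there is a counterexample with finite coefficients due to \df{Feld} \cite{feld}, and integral counterexamples have been announced \cite{openai}.

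Known results in mixed characteristic restrict either the residue field or the coefficients. For finite residue fields, \df{Gersten} treated algebraic K-theory, and \df{Dahlhausen} \cite{dahlhausen} treated Milnor K-theory of complete rings; \df{L\"uders} \cite[Thm.~5.1]{lueders} extended the latter result to henselian rings. For arbitrary residue fields, injectivity holds for algebraic K-theory with finite coefficients by \df{Gillet} \cite{gillet} and \df{Geisser}--\df{Levine} \cite{geisser_levine}, and for Milnor K-theory of henselian rings modulo $p^r$ by \df{L\"uders}--\df{Morrow} \cite{lueders_morrow}. Statements with finite coefficients do not see divisible elements. In particular, they leave room for a kernel such as $\Q_p/\Z_p$. We rule this out (Theorems~\ref{main} and~\ref{main_milnor}).

\begin{thm*}
Let $V$ be a discrete valuation ring of mixed characteristic $(0,p)$ with uniformiser $\pi$. Let $V\to R$ be a flat local homomorphism of noetherian local rings with geometrically regular fibres, and suppose that $R$ is henselian along $p$. Let $F$ be the quotient field of $R$. Then for all $n\geq0$ the groups
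\[
\ker\bigl(\K_nR\to\K_nF\bigr)\qquad\text{and}\qquad\coker\bigl(\K_nR\to\K_n(R/\pi)\bigr)
\]
are uniquely divisible and depend only on the ring $R/\pi$. If $R$ is a discrete valuation ring, then $\ker(\iKM_nR\to\KM_nF)$ is uniquely divisible too.
\end{thm*}

The hypotheses cover all henselian discrete valuation rings ($R=V$) and all henselian unramified regular local rings ($V=\Z_{(p)}$) of mixed characteristic. The theorem also has a consequence for rings which are not henselian (Theorem~\ref{equivalence}).

\begin{thm*}
Let $\Omega$ be an algebraic closure of $\F_p(t_1,t_2,\ldots)$. The following are equivalent.
\begin{enumerate}
\item The map $\K_*\O\to\K_*F$ is injective for every discrete valuation ring $\O$ of mixed characteristic $(0,p)$.
\item The same holds after tensoring with $\Q$.
\item The map $\K_*(W(\Omega))\otimes\Q\to\K_*(\Omega)\otimes\Q$ is surjective.
\end{enumerate}
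\end{thm*}

We do not prove these three statements, so the Gersten conjecture itself is not settled here. What is shown is that it has no integral content beyond the rational one.

The idea of the proof is this. The kernel is the quotient of $\K_n(R/\pi)$ by the group of residues, so we have to divide a given residue by a prime number. Away from $p$ a weight argument does this. At $p$ a class on the generic fibre need not be divisible, the obstruction being its $p$-adic regulator. We apply the transfer along a lift of Frobenius. By $p$-adic Hodge theory \cite{ammn,bhatt_mathew}, the transferred class is divisible by a higher power of $p$ than the one by which its residue has been multiplied (Theorem~\ref{division}). We pass to Milnor K-theory by adapting \df{Dahlhausen}'s device of playing divisibility against the exponent $(n-1)!$. For the second theorem we compare the residues of one class at two Gauss valuations of a rational function field.

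\section{K-theory and weights}

The prime $p$ is fixed throughout. Regular rings are noetherian, and $G_\Q:=G\otimes\Q$. We use two results on smooth algebras freely. A flat homomorphism of noetherian rings with geometrically regular fibres is a filtered colimit of smooth ones \cite{popescu}. For a henselian pair $(P,I)$, a homomorphism from a smooth algebra to $P/I$ lifts to $P$ (\cite{elkik}, cf.~\cite[Thm.~5.2]{lueders}).

If $A$ and $A/\pi$ are regular and $\pi$ is not a zero-divisor, we have the localisation sequence \cite{quillen}
\begin{equation}\label{localisation}
\K_{n+1}A[\tfrac1\pi]\overset{\partial}{\longrightarrow}\K_n(A/\pi)\overset{\tau}{\longrightarrow}\K_nA\longrightarrow\K_nA[\tfrac1\pi].
\end{equation}
The \df{residue map} $\partial$ is right $\K_*A$-linear and $\partial\{\pi\}=1$. Hence $\partial(\{\pi\}\cdot z)$ is the reduction $\bar z$ of $z\in\K_nA$. The sequence is natural in the pair $(A,\pi)$ and compatible with transfers along finite extensions. Under an extension of discrete valuation rings, residues are multiplied by the ramification index.

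\begin{prop}\label{k_facts}
Let $S$ be a regular local $\F_p$-algebra with quotient field $\kappa$.
\begin{enumerate}
\item The map $\K_nS\to\K_n\kappa$ is injective.
\item Neither $\K_nS$ nor its quotient by the subgroup generated by symbols has $p$-torsion.
\item If $(P,I)$ is a henselian pair and the prime $\ell$ is invertible in $P$, the relative groups $\K_n(P,I)$ are uniquely $\ell$-divisible.
\item Let $V\to R$ be a flat local homomorphism with geometrically regular fibres from a discrete valuation ring with uniformiser $\pi$ to a noetherian local ring with quotient field $F$. Then $\K_nR[\frac1\pi]\to\K_nF$ is injective.
\end{enumerate}
\end{prop}
\begin{proof}
For (i) see \cite{quillen,panin} and for (iii) see \cite{gabber}. By \cite[\S8]{geisser_levine} and \cite[Prop.~10]{kerz}, the group $\K_nS$ has no $p$-torsion and $\iKM_n(S)/p\to\K_n(S)/p$ is bijective; this gives (ii). For essentially smooth $R$, statement (iv) is due to \df{Bloch} and \df{Gillet}--\df{Levine} \cite{bloch,gillet_levine}, and it passes to filtered colimits.
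\end{proof}

Let $X$ be an affine regular scheme of finite dimension over a field. It is a limit of smooth affine schemes over the prime field, and its motivic cohomology $\Ho^i(X,\Z(w))$ is the corresponding colimit. Groups without the subscript ``\'et'' are motivic.

\begin{prop}\label{motivic_facts}
Let $X$ be as above.
\begin{enumerate}
\item There is a natural spectral sequence from the groups $\Ho^{2w-m}(X,\Z(w))$, $w\geq0$, to $\K_mX$, which induces a finite filtration on each $\K_mX$. After inverting $k$, the Adams operation $\psi^k$ acts on it, by $k^w$ in weight $w$. Hence
\[
(\K_mX)_\Q=\bigoplus_w\K_m^{(w)}X,\qquad\K_m^{(w)}X\cong\Ho^{2w-m}(X,\Z(w))_\Q.
\]
\item If $X$ is local, then $\K_m^{(w)}X=0$ for $w>m$, and $\K_m^{(m)}X$ is spanned by symbols.
\item If $r$ is invertible on $X$, then $\Ho^i(X,\Z/r(w))\cong\Ho^i_\et(X,\mu_r^{\otimes w})$ for $i\leq w$.
\item If $X$ has characteristic $p$, then $\Ho^i(X,\Z/p(w))=0$ for $i<w$, and pullback along Frobenius is multiplication by $p^w$ on $\K_m^{(w)}X$.
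\item A finite \'etale map $f\colon X'\to X$ of degree $r$ induces transfers $f_*$ on motivic cohomology. They commute with base change and with change of coefficients, and $f_*f^*=r$. For fields they agree rationally with the transfers in K-theory.
\item The residue map of a discrete valuation ring lowers weights by one.
\end{enumerate}
\end{prop}
\begin{proof}
For (i) see \cite{friedlander_suslin,levine}, and \cite[App.~B]{elmanto_morrow} for the Adams operations (cf.~\cite[VI.4]{weibel}). For (ii) see \cite[Prop.~10]{kerz} and \cite{soule}. Statement (iii) is the theorem of \df{Rost} and \df{Voevodsky} \cite{voevodsky}. The first half of (iv) is \cite[\S8]{geisser_levine}; the second holds since Frobenius induces $\psi^p$ \cite[IV.5]{weibel}. The transfers in (v) are those of finite correspondences. For fields, each of the two transfers becomes the sum over all embeddings after passing to a Galois closure, and this determines it rationally. Finally, (vi) is the Riemann--Roch theorem of \cite{soule}.
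\end{proof}

\begin{defin}
Let $\Lambda_m^w(X)$ be the image of $\Ho^{2w-m}(X,\Z(w))$ in $\K_m^{(w)}X$. An element of $(\K_mX)_\Q$ is \df{integral} if it lies in the image of $\K_mX$. The component of weight $w$ of an element $y$ is written $y^{(w)}$.
\end{defin}

The next lemma is proved in Appendix~\ref{app_denominators}.

\begin{lemma}\label{denominators}
Given $X$ and $m$, there is an integer $N\geq1$ such that, for all $w$, the elements of $N\Lambda_m^w(X)$ are integral and $Ny^{(w)}\in\Lambda_m^w(X)$ for every integral $y$.
\end{lemma}

\section{Divisibility of residues in weights $w<m$}

In this section we divide residues by prime numbers on rings which carry a lift of Frobenius. Note that $w<m$ means $i<w$ for the cohomological degree $i=2w-m$.

\begin{defin}\label{def_chart}
A \df{chart} of dimension $d$ is the $p$-adic completion $B$ of an \'etale algebra over $\Z_{(p)}[t_1^{\pm1},\ldots,t_d^{\pm1}]$ such that $B/p$ is a domain. We write $U:=\Spec B[\frac1p]$, and $\kappa$ for the quotient field of $B/p$.
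\end{defin}

A chart is a regular domain of finite Krull dimension. There is a unique endomorphism $\phi$ of $B$ which lifts Frobenius and satisfies $\phi(t_j)=t_j^p$. The $t_j$ form a $p$-basis of $B/p$, so $\phi$ identifies its target with $B[X_1,\ldots,X_d]/(X_j^p-t_j)_j$. In particular $\phi\colon U\to U$ is finite \'etale of degree $p^d$.

We begin with the primes $\ell\neq p$. Weight arguments of the following kind are well known, cf.~\cite{ct_schreieder}.

\begin{lemma}\label{prime_to_p}
Let $w<m$.
\begin{enumerate}
\item If $X$ is smooth and affine over $\F_p$, then $\Lambda_m^w(X)$ is divisible.
\item For every chart and every prime $\ell\neq p$, the group $\Lambda_m^w(U)$ is $\ell$-divisible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell\neq p$ and $i<w$. The Frobenius weights on $\Ho^j_\et(X_{\overline{\F}_p},\Q_\ell)$ are at most $2j$ \cite[\S3.3]{deligne}. So for $j\leq i$ the weights on $\Ho^j_\et(X_{\overline{\F}_p},\Q_\ell(w))$ are negative, and $\Ho^i_\et(X,\Z_\ell(w))$ is finite by the Hochschild--Serre sequence. The module $\Ho^{i+1}_\et(X,\Z_\ell(w))$ is finitely generated. Hence the groups $\Ho^i_\et(X,\mu_{\ell^r}^{\otimes w})$ are killed by a power $\ell^c$ which does not depend on $r$.

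The same holds for $U$. Indeed, purity gives an exact sequence
\[
\Ho^i_\et(B,\mu_{\ell^r}^{\otimes w})\longrightarrow\Ho^i_\et(U,\mu_{\ell^r}^{\otimes w})\longrightarrow\Ho^{i-1}_\et(B/p,\mu_{\ell^r}^{\otimes(w-1)}),
\]
whose first term is $\Ho^i_\et(B/p,\mu_{\ell^r}^{\otimes w})$ by \cite{gabber_affine}.

Now let $Y$ be $X$ or $U$, and $y\in\Ho^i(Y,\Z(w))$. By Proposition~\ref{motivic_facts}~(iii), the element $\ell^cy$ is divisible by $\ell^{c+1}$. Thus $y$ is divisible by $\ell$ modulo torsion. Divisibility by $p$ in (i) follows from Proposition~\ref{motivic_facts}~(iv).
\end{proof}

For the prime $p$ we use the syntomic complexes $\Z_p(w)$ of \df{Bhatt}, \df{Morrow} and \df{Scholze}. Let $\Omega_B^\bullet$ be the $p$-adically completed de Rham complex of $B$. We need the following results, all of which are natural in $B$.

\begin{prop}\label{syntomic_facts}
Let $B$ be a chart and $w\geq0$.
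\begin{enumerate}
\item The map $\Ho^i(\Z_p(w)(B)/p^r)\to\Ho^i_\et(U,\mu_{p^r}^{\otimes w})$ is bijective for $i<w$.
\item The complex $\Z_p(w)(B/p)$ has no cohomology in degrees less than $w$.
\item The cone of $\Z_p(w)(B)\to\Z_p(w)(B/p)$ is naturally isogenous to the complex $\Omega_B^0\to\ldots\to\Omega_B^{w-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Statements (i) and (ii) follow from \cite[Thm.~1.8, Ex.~1.3]{bhatt_mathew}, and (iii) is \cite[Thm.~6.17]{ammn}.
\end{proof}

\begin{lemma}\label{slope}
Let $B$ be a chart, $i<w$, and $H:=\Ho^i(\Z_p(w)(B))$. There is an integer $c\geq0$ such that $p^cH=0$ if $i\leq0$, and
\[
p^{c+\nu(i-1)}H\subseteq(\phi^*)^\nu H\qquad\text{for all }\nu\geq0
\]
if $i\geq1$.
\end{lemma}
\begin{proof}
By Proposition~\ref{syntomic_facts}~(ii), the group $H$ is the cohomology in degree $i-1$ of the cone in Proposition~\ref{syntomic_facts}~(iii). As $i-1\leq w-2$, the truncated de Rham complex has cohomology $H':=\Ho^{i-1}(\Omega_B^\bullet)$ in this degree. We obtain $\phi^*$-equivariant maps $f\colon H\to H'$ and $g\colon H'\to H$ with $gf=p^c$ for some $c$.

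If $i\leq0$, then $H'=0$. Otherwise $p^{i-1}H'\subseteq\phi^*H'$ by Lemma~\ref{de_rham}. Given $h\in H$, we can therefore write $p^{\nu(i-1)}f(h)=(\phi^*)^\nu h'$, and we apply $g$ to this equation.
\end{proof}

Let $\partial\colon(\K_mU)_\Q\to(\K_{m-1}\kappa)_\Q$ be the residue map of the discrete valuation ring $B_{(p)}$. Define the \df{specialisation} of $y\in(\K_mU)_\Q$ by $s(y):=\partial(\{p\}\cdot y)\in(\K_m\kappa)_\Q$.

\begin{thm}\label{division}
Let $B$ be a chart, $w<m$, and $y\in\Lambda_m^w(U)$. Then there are an integer $c$ and elements $y_\nu\in\Lambda_m^w(U)$ for $\nu\geq0$ such that
\[
\partial y_\nu=p^{c-\nu(m-w)}\,\partial y\qquad\text{and}\qquad s(y_\nu)=p^{c-\nu(m-w+1)}\,s(y).
\]
\end{thm}
\begin{proof}
Put $i:=2w-m$, let $d$ be the dimension of the chart, and take $c$ from Lemma~\ref{slope}. With the motivic transfer $\phi_*$ we define
\[
y_\nu:=p^{c+\nu(i-1)-\nu d}\,(\phi_*)^\nu y\ \in\ \K_m^{(w)}U.
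\]

\step{Integrality.} Let $\eta\in\Ho^i(U,\Z(w))$ represent $y$. By Propositions~\ref{motivic_facts}~(iii) and~\ref{syntomic_facts}~(i) we have
\[
\Ho^i(U,\Z/p^r(w))\cong\Ho^i(\Z_p(w)(B)/p^r),
\]
compatibly with $r$ and with $\phi^*$. The group $H$ of Lemma~\ref{slope} surjects onto the inverse limit of these groups. So the reductions $\eta_r$ of $\eta$ modulo $p^r$ all come from one element of $H$.

If $i\leq0$, it follows that $p^c\eta$ is divisible by every power of $p$. This holds for every $\eta$, so $\Lambda_m^w(U)$ is $p$-divisible and contains $y_\nu$. If $i\geq1$, take $r=\nu d$. The lemma provides $h\in\Ho^i(U,\Z/p^r(w))$ with $p^{c+\nu(i-1)}\eta_r=(\phi^*)^\nu h$. Therefore
\[
p^{c+\nu(i-1)}(\phi_*)^\nu\eta_r=(\phi_*)^\nu(\phi^*)^\nu h=p^{\nu d}h=0.
\]
Hence $p^{c+\nu(i-1)}(\phi_*)^\nu\eta$ is divisible by $p^{\nu d}$ in $\Ho^i(U,\Z(w))$, and again $y_\nu\in\Lambda_m^w(U)$.

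\step{Residues.} On the quotient field of $B$ we may compute $\phi_*$ in K-theory, by Proposition~\ref{motivic_facts}~(v). The map $\phi\colon B_{(p)}\to B_{(p)}$ is a finite extension of discrete valuation rings whose residue extension is the Frobenius $\sigma$ of $\kappa$. Thus $\partial\phi_*=\sigma_*\partial$. Since $\phi(p)=p$, the projection formula also gives $s\phi_*=\sigma_*s$.

We have $\sigma_*\sigma^*=[\kappa:\kappa^p]=p^d$, and $\sigma^*=p^j$ in weight $j$. So $\sigma_*=p^{d-j}$ in weight $j$. The element $\partial y$ has weight $w-1$, whence
\[
\partial y_\nu=p^{c+\nu(i-1)-\nu d}\,p^{\nu(d-w+1)}\,\partial y=p^{c-\nu(w-i)}\,\partial y.
\]
This is the first formula because $w-i=m-w$. The element $s(y)$ has weight $w$, which gives the second one.
\end{proof}

\section{The kernel of $\K_nR\to\K_nF$}

\begin{defin}
Let $S$ be a regular local $\F_p$-algebra. Let $A$ run through the smooth $\Z_{(p)}$-algebras equipped with a homomorphism $A\to S$. Define $L_n(S)$ and $M_n(S)$ to be the union of the images of the maps
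\[
\K_nA\longrightarrow\K_nS\qquad\text{respectively}\qquad\K_{n+1}A[\tfrac1p]\overset{\partial}{\longrightarrow}\K_n(A/p)\longrightarrow\K_nS.
\]
\end{defin}

Taking tensor products of algebras shows that both are subgroups. Multiplication by $\{p\}$ shows that $L_n(S)\subseteq M_n(S)$. Since K-theory commutes with filtered colimits, nothing changes if we allow $A$ to be a filtered colimit of smooth $\Z_{(p)}$-algebras. In particular, $A$ may be any regular flat $\Z_{(p)}$-algebra with $A/p$ regular, for instance a localisation of a chart.

\begin{thm}\label{uniquely_divisible}
For every regular local $\F_p$-algebra $S$ and $n\geq0$, the groups $\K_nS/L_n(S)$ and $\K_nS/M_n(S)$ are uniquely divisible.
\end{thm}
\begin{proof}
Write $L$ and $M$ for the two subgroups. Consider the projection
\[
\rho\colon\K_nS\longrightarrow D:=\bigoplus_{j<n}\K_n^{(j)}S.
\]
We show that $\rho$ is surjective with kernel contained in $L$, and that $\rho(M)$ and $\rho(L)$ are $\Q$-subspaces of $D$. The theorem follows from this.

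\step{The projection.} An element of $\K_n^{(j)}S$ with $j<n$ comes from $\K_n^{(j)}X$ for a smooth affine $\F_p$-scheme $X$. By Lemma~\ref{prime_to_p}~(i) we have $\K_n^{(j)}X=N\Lambda_n^j(X)$ for every $N\geq1$. So the element is integral by Lemma~\ref{denominators}, and $\rho$ is surjective.

Let $P$ be the henselisation of the polynomial ring over $\Z_{(p)}$ on the set $S$ along the kernel of the map to $S$. It is a filtered colimit of smooth algebras, and every homomorphism from a smooth algebra to $S$ lifts to $P$. Hence $L$ is the image of $\K_nP$. By Proposition~\ref{k_facts}~(iii),
\begin{equation}\label{no_l_torsion}
\K_nS/L\text{ has no }\ell\text{-torsion for primes }\ell\neq p.
\end{equation}
Let $x\in\ker\rho$. A nonzero multiple of $x$ is a sum of symbols by Proposition~\ref{motivic_facts}~(ii), and by Proposition~\ref{k_facts}~(ii) we may take this multiple to be prime to $p$. Symbols lie in $L$, as they come from Laurent polynomial rings. So $x\in L$ by \eqref{no_l_torsion}. Thus $\K_nS/L\cong D/\rho(L)$, and \eqref{no_l_torsion} says that $\rho(L)$ is a $\Z_{(p)}$-module.

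\step{Passage to a chart.} Let $A\to S$ be a homomorphism from a smooth $\Z_{(p)}$-algebra. Near the preimage of the maximal ideal, $A$ is \'etale over a polynomial ring $\Z_{(p)}[t_1,\ldots,t_d]$. Replacing $t_j$ by $1+t_j$ where necessary, we may assume that the $t_j$ are units there. After shrinking and completing, we see that $A\to S$ factors through a chart $B$. Let $\q\subset B$ be the preimage of the maximal ideal of $S$, and put $S_0:=B_\q/p$. We have a map $S_0\to S$, and identities in $(\K_nS_0)_\Q$ can be checked in $(\K_n\kappa)_\Q$ by Proposition~\ref{k_facts}~(i). Let $N$ be as in Lemma~\ref{denominators} for $U$, simultaneously for $m=n$ and $m=n+1$.

\step{The group $M$.} Let $x\in M$. It is the image of the residue of a class $y\in\K_{n+1}U$ for some chart. Fix $j<n$ and put $w:=j+1$, so that $w<n+1$. The element $y':=Ny^{(w)}$ lies in $\Lambda_{n+1}^w(U)$, and its residue maps to $Nx^{(j)}$. By Lemma~\ref{prime_to_p}~(ii) and Theorem~\ref{division}, the elements $N\ell^{-\nu}y'$ (for $\ell\neq p$) and $Ny'_\nu$ are integral. Taking residues, we find that $\rho(M)$ contains
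\[
N^2\ell^{-\nu}x^{(j)}\qquad\text{and}\qquad N^2p^{c-\nu(n-j)}x^{(j)}
\]
for all primes $\ell\neq p$ and all $\nu\geq0$. These elements generate the group $\Q x^{(j)}$. As $\rho(x)=\sum_{j<n}x^{(j)}$, we conclude that $\Q\rho(x)\subseteq\rho(M)$.

\step{The group $L$.} Let $x\in L$. It is the image of a class in $\K_nB$ for some chart. Let $z$ be the restriction of this class to $U$, and fix $j<n$. The element $z':=Nz^{(j)}$ lies in $\Lambda_n^j(U)$ and satisfies $\partial z'=0$. Choose $\zeta_\nu\in\K_nU$ representing $Nz'_\nu$, where $z'_\nu$ is given by Theorem~\ref{division}.

Since $\partial z'_\nu=0$, the residue of $\zeta_\nu$ in $\K_{n-1}S_0$ is torsion. By Proposition~\ref{k_facts}~(ii) it is killed by an integer $a_\nu$ prime to $p$. By \eqref{localisation}, the restriction of $a_\nu\zeta_\nu$ to $B_\q[\frac1p]$ extends to a class in $\K_nB_\q$. The reduction of this class is rationally equal to $a_\nu Ns(z'_\nu)$, and its image in $\K_nS$ belongs to $L$. Hence
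\[
a_\nu N^2p^{c-\nu(n-j+1)}x^{(j)}\in\rho(L)\qquad\text{for all }\nu\geq0.
\]
As $\rho(L)$ is a $\Z_{(p)}$-module, it contains $\Q x^{(j)}$. Thus $\Q\rho(x)\subseteq\rho(L)$.
\end{proof}

We can now prove the first theorem of the introduction for algebraic K-theory.

\begin{thm}\label{main}
Let $V$ be a discrete valuation ring of mixed characteristic $(0,p)$ with uniformiser $\pi$. Let $V\to R$ be a flat local homomorphism of noetherian local rings with geometrically regular fibres, where $R$ is henselian along $p$. Put $S:=R/\pi$ and let $F$ be the quotient field of $R$. Then for all $n\geq0$
\begin{align*}
\coker(\K_nR\to\K_nS)&=\K_nS/L_n(S),\\
\ker(\K_nR\to\K_nF)&\cong\K_nS/M_n(S).
\end{align*}
In particular, both groups are uniquely divisible.
\end{thm}
\begin{proof}
Let $L'$ be the image of $\K_nR\to\K_nS$, and $M'$ the image of $\partial\colon\K_{n+1}R[\frac1p]\to\K_nS$. By \eqref{localisation} and Proposition~\ref{k_facts}~(iv), the kernel in question is isomorphic to $\K_nS/M'$. So we have to show that $L'=L:=L_n(S)$ and $M'=M:=M_n(S)$. Let $e$ be the valuation of $p$ in $V$.

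\step{The inclusions $L\subseteq L'$ and $M\subseteq M'$.} A homomorphism $A\to S$ from a smooth $\Z_{(p)}$-algebra lifts to $R$. This gives $L\subseteq L'\subseteq M'$.

Let $x\in M$ be the image of a residue $\xi\in\K_n(A/p)$, and lift $A\to S$ to $R$. The transfer of $\xi$ to $\K_nA$ vanishes. As $R$ has no $p$-torsion, base change shows that the image of $\xi$ in $\K_n(R/p)$ has vanishing transfer to $\K_nR$. A projective $R/p$-module $Q$ has a natural filtration by the $\pi^jQ$, with $e$ quotients isomorphic to $Q/\pi Q$. By additivity, the transfer just considered equals $e\cdot\tau(x)$. Hence $eM\subseteq M'$. The group $M/L$ is divisible by Theorem~\ref{uniquely_divisible}, so $M=eM+L\subseteq M'$.

\step{The inclusions $L'\subseteq L$ and $M'\subseteq M$.} A class on $R$ or $R[\frac1p]$ comes from $A$ or $A[\frac1p]$, respectively, for a smooth $V$-algebra $A$ mapping to $R$. We pull it back to the $p$-adic completion $\hat A$, which still maps to $S$.

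The completion $\hat V$ is free of rank $e$ over a Cohen ring $C$ with the same residue field. Let $B$ be the $p$-adic completion of a smooth $C$-algebra lifting $A/\pi$ \cite{elkik}. Smooth affine formal lifts are unique up to isomorphism, so $\hat A\cong B\otimes_C\hat V$. Thus $\hat A$ is free of rank $e$ over $B$, and $\hat A/\pi=B/p$. The ring $B$ may be used in the definition of $L$ and $M$.

The transfer of $y\in\K_{n+1}\hat A[\frac1p]$ to $B[\frac1p]$ has the same residue as $y$. Hence $M'\subseteq M$. The transfer of $z\in\K_n\hat A$ to $B$ has reduction $e\bar z$, by the filtration used above. Hence $eL'\subseteq L$. Since $\K_nS/L$ is torsion-free, we get $L'\subseteq L$.
\end{proof}

\section{The kernel of $\iKM_n\O\to\KM_nF$}

In this section $\O$ is a henselian discrete valuation ring of mixed characteristic $(0,p)$, with maximal ideal $\m$, uniformiser $\pi$, residue field $k$, and quotient field $F$. The following facts will be used.

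\begin{prop}\label{milnor_facts}
Let $n\geq1$.
\begin{enumerate}
\item For a local ring $A$, the ring homomorphism $\KM_*A\to\iKM_*A$ is surjective, and it is bijective if $A$ is a field. There is a natural map $\Phi\colon\iKM_nA\to\K_nA$ whose kernel is killed by $(n-1)!$.
\item The sequence $0\to\iKM_2\O\to\KM_2F\to k^\times\to0$ is exact.
\item The map $\iKM_n(\O)/p\to\KM_n(F)/p$ is injective.
\item If $F$ contains a primitive $p$-th root of unity $\zeta$, then the $p$-torsion subgroup of $\KM_nF$ is $\{\zeta\}\cdot\KM_{n-1}F$.
\item Let $\O'$ be the valuation ring of an extension $F'/F$ of degree less than $p$. There is a norm map $\iKM_n\O'\to\iKM_n\O$ which is compatible with the norm of $F'/F$ and whose composition with $\iKM_n\O\to\iKM_n\O'$ is multiplication by $[F':F]$.
\end{enumerate}
\end{prop}
\begin{proof}
Statement (i) is \cite[Prop.~10, Thm.~13]{kerz}. Since $\iKM_2=\K_2$ on local rings (loc.\ cit.), (ii) is the theorem of \df{Dennis} and \df{Stein} \cite{dennis_stein}. Statement (iii) follows from \cite[Thm.~1.7, Rem.~1.8]{lueders_morrow}. For (iv), the Bockstein maps $\Ho^{n-1}(F,\Z/p(n))$ onto the $p$-torsion of $\KM_nF$. By the norm residue theorem its source is $\mu_p\otimes\KM_{n-1}F$, and $\zeta\otimes\beta$ is sent to $\pm\{\zeta\}\cdot\beta$.

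In (v) the residue extension is separable, so $\O'=\O[X]/(P)$ with $P$ monic and irreducible. A norm satisfying the projection formula is constructed in \cite[Prop.~3.5]{dahlhausen} from the sequence of \cite[Thm.~4.4]{kerz_gersten} for the ring $\O(t)$. That sequence maps to the Bass--Tate sequence of the field $F(t)$, compatibly with all residues. So the norm is compatible with the norm of fields, and it sends $1$ to $[F':F]$.
\end{proof}

\begin{thm}\label{main_milnor}
The kernel of $\iKM_n\O\to\KM_nF$ is uniquely divisible for all $n$, and $\Phi$ embeds it into the kernel of $\K_n\O\to\K_nF$.
\end{thm}
\begin{proof}
We may assume $n\geq3$. Denote the two kernels by $G^{\mathrm M}$ and $G$. By Theorem~\ref{main}, the group $G$ is uniquely divisible. Let $\alpha\in G^{\mathrm M}$.

\step{Divisibility by $p$.} By Proposition~\ref{milnor_facts}~(v) we may assume that $F$ contains a primitive $p$-th root of unity $\zeta$. By Proposition~\ref{milnor_facts}~(iii) we can write $\alpha=p\beta$ with $\beta\in\iKM_n\O$. The image of $\beta$ in $\KM_nF$ is killed by $p$. By Proposition~\ref{milnor_facts}~(iv) it has the form
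\[
\{\zeta\}\cdot\beta_0+\{\zeta,\pi\}\cdot\beta_1\qquad\text{with }\beta_0\in\iKM_{n-1}\O,\ \beta_1\in\iKM_{n-2}\O.
\]
As $\zeta\equiv1$ modulo $\m$, the symbol $\{\zeta,\pi\}$ has trivial residue. By Proposition~\ref{milnor_facts}~(ii) it comes from an element $\gamma\in\iKM_2\O$ with $p\gamma=0$. Then $\beta':=\beta-\{\zeta\}\beta_0-\gamma\beta_1$ lies in $G^{\mathrm M}$, and $p\beta'=\alpha$.

\step{Divisibility by a prime $\ell\neq p$.} Put $J^{\mathrm M}:=\ker(\iKM_n\O\to\KM_nk)$ and $J:=\ker(\K_n\O\to\K_nk)$. Reduction is given by $z\mapsto\partial(\{\pi\}\cdot z)$ in both theories, so $G^{\mathrm M}\subseteq J^{\mathrm M}$ and $G\subseteq J$.

Steinberg relations lift from $k$ to $\O$. Hence $J^{\mathrm M}$ is generated by symbols with an entry in $1+\m$, and so it is $\ell$-divisible. The group $J$ is the quotient of $\K_n(\O,\m)$ by $\coker(\K_{n+1}\O\to\K_{n+1}k)$. Both of these are uniquely $\ell$-divisible, by Proposition~\ref{k_facts}~(iii) and Theorem~\ref{main}. So $J$ has no $\ell$-torsion.

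Let $\ell^a$ be the exact power of $\ell$ in $(n-1)!$, and write $\alpha=\ell^{a+1}\beta$ with $\beta\in J^{\mathrm M}$. The element $\Phi(\alpha)$ is divisible by $\ell^{a+1}$ in $G$, and division by $\ell$ is unique in $J$. Therefore $\Phi(\beta)\in G$. So the image of $\beta$ in $\KM_nF$ is killed by $(n-1)!$. It is also killed by $\ell^{a+1}$, hence by $\ell^a$. Thus $\ell^a\beta\in G^{\mathrm M}$ and $\alpha=\ell\cdot\ell^a\beta$.

\step{Uniqueness.} We conclude as in \cite[Thm.~4.2]{dahlhausen}. Suppose that $\Phi(\alpha)=0$. Since $G^{\mathrm M}$ is divisible, $\alpha=(n-1)!\,\beta$ for some $\beta\in G^{\mathrm M}$. Then $\Phi(\beta)$ is a torsion element of $G$, so it vanishes. Hence $\beta$ is killed by $(n-1)!$, that is, $\alpha=0$. Thus $G^{\mathrm M}$ embeds into $G$ and is torsion-free.
\end{proof}

\begin{cor}
If $(\K_nk)_\Q$ is spanned by symbols, then $\iKM_n\O\to\KM_nF$ is injective.
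\end{cor}
\begin{proof}
The group $\K_nk/M_n(k)$ is then both torsion and torsion-free. Apply Theorems~\ref{main} and~\ref{main_milnor}.
\end{proof}

For finite $k$ this recovers the theorems of \df{Dahlhausen} and \df{L\"uders}.

\section{Arbitrary discrete valuation rings}

For a field $k$ of characteristic $p$ put $C_n(k):=\K_nk/L_n(k)$. This is a $\Q$-vector space. By Theorem~\ref{main}, it is the cokernel of $\K_n\O\to\K_nk$ for every henselian discrete valuation ring $\O$ of mixed characteristic with residue field $k$. In particular $L_*(k)$ is a subring of $\K_*k$ which contains $\K_0k$ and $\K_1k$.

\begin{lemma}\label{c_facts}
Let $k'/k$ be an extension of fields of characteristic $p$.
\begin{enumerate}
\item If $k'/k$ is finite, the transfer maps $L_n(k')$ into $L_n(k)$.
\item The map $C_n(k)\to C_n(k')$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we may assume that the extension is simple. Lifting a minimal polynomial gives a finite free extension of Cohen rings which reduces to $k'/k$ modulo $p$. Its transfer commutes with reduction.

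For (ii), suppose that the image of $x\in\K_nk$ lies in $L_n(k')$. The homomorphism from a smooth algebra and the identity in K-theory which witness this exist already over a finitely generated $k$-subalgebra of $k'$. Dividing by a maximal ideal, we reduce to a finite extension. Then $[k':k]x\in L_n(k)$ by (i), and $C_n(k)$ is torsion-free.
\end{proof}

The next argument goes back to \df{Gersten} and \df{Gillet} \cite{gersten,gillet}.

\begin{lemma}\label{approximation}
Let $\O$ be any discrete valuation ring of mixed characteristic with residue field $k$ and quotient field $F$. Then the kernel of $\K_n\O\to\K_nF$ is a quotient of $C_n(k)$. In particular, it is divisible.
\end{lemma}
\begin{proof}
We have to show that every $x\in L_n(k)$ is a residue. It lifts to the henselisation of $\O$. So there are a finite extension $F'/F$, a maximal ideal $\p$ of the integral closure $\O'$ of $\O$ in $F'$ with $\O'/\p=k$, and a class $z\in\K_n\O'_\p$ reducing to $x$. Choose $u\in\O'$ which is a uniformiser at $\p$ and congruent to $1$ modulo the other maximal ideals. Then $\{u\}\cdot z\in\K_{n+1}F'$ has residue $x$ at $\p$, and residue $\pm\partial_\q(z)\cdot\{\bar u\}=0$ at every maximal ideal $\q\neq\p$. Its transfer to $F$ has residue $x$.
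\end{proof}

For the converse we compare Gauss valuations. Let $E$ be a complete discretely valued field of mixed characteristic $(0,p)$, with valuation ring $\O_E$ and residue field $k_E$. For $a,b\in\O_E$ with $b\neq0$, let $v_{a,b}$ be the Gauss valuation of $E(t)$ with respect to the coordinate $u=(t-a)/b$. Its residue field is $k_E(u)$, and we write $\partial_{a,b}$ for its residue map.

We will use the exact sequence, valid for every field $K$,
\begin{equation}\label{affine_line}
\K_mK\longrightarrow\K_mK(t)\longrightarrow\bigoplus_{x}\K_{m-1}K(x),
\end{equation}
where $x$ runs through the closed points of the affine line \cite{quillen}. Let $a\in K(x)$ be the image of $t$, and $z\in\K_{m-1}K(x)$. The transfer of $\{t-a\}\cdot z$ from $K(x)(t)$ to $K(t)$ has residue $z$ at $x$ and no residue at the other closed points. So $\K_mK(t)$ is generated by $\K_mK$ and these transfers.

\begin{lemma}\label{gauss}
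Let $m\geq1$, and suppose that $C_{m-1}$ vanishes on all fields of characteristic $p$. Let $y\in\K_{m+1}E(t)$. After replacing $E$ by a finite extension, there is $\gamma\in\K_mk_E$ such that
\[
\partial_{a,b}(y)\equiv\gamma\pmod{L_m(k_E(u))}\qquad\text{for all }a,b.
\]
\end{lemma}
\begin{proof}
After a finite extension, the residues of $y$ on the affine line over $E$ are supported at rational points $a_j$. Then
\[
y=y_0+\sum_j\{t-a_j\}\cdot z_j\qquad\text{with }y_0\in\K_{m+1}E,\ z_j\in\K_mE.
\]
Let $\gamma$ be the residue of $y_0$, and let $\pi$ be a uniformiser of $E$. By hypothesis the residue of $z_j$ lifts to a class $z_j''\in\K_{m-1}\O_E$. By \eqref{localisation} we get $z_j=z_j'+\{\pi\}\cdot z_j''$ with $z_j'\in\K_m\O_E$. Therefore
\[
\partial_{a,b}(y)-\gamma=\sum_j\Bigl(\partial_{a,b}\{t-a_j\}\cdot\bar z_j'+\partial_{a,b}\{t-a_j,\pi\}\cdot\bar z_j''\Bigr).
\]
Every factor on the right lies in the ring $L_*(k_E(u))$.
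\end{proof}

\begin{thm}\label{equivalence}
Let $n\geq0$, and let $\Omega$ be an algebraic closure of $\F_p(t_1,t_2,\ldots)$. Let $\O$ run through the discrete valuation rings of mixed characteristic $(0,p)$, with quotient field $F$ and residue field $k$. The following are equivalent.
\begin{enumerate}
\item The map $\K_m\O\to\K_mF$ is injective for all $\O$ and all $m\leq n$.
\item The map $(\K_m\O)_\Q\to(\K_mF)_\Q$ is injective for all $\O$ and all $m\leq n$.
\item The map $(\K_mW(\Omega))_\Q\to(\K_m\Omega)_\Q$ is surjective for all $m\leq n$.
\item The map $\K_m\O\to\K_mk$ is surjective for all henselian $\O$ and all $m\leq n$.
\end{enumerate}
\end{thm}
\begin{proof}
Statement (iv) says that $C_m(k)=0$ for all fields $k$ of characteristic $p$ and all $m\leq n$. It suffices to check this for finitely generated fields, and these embed into $\Omega$. Since $C_m(\Omega)$ is torsion-free, statement (iii) says that $C_m(\Omega)=0$. So (iii) and (iv) are equivalent by Lemma~\ref{c_facts}~(ii). They imply (i) by Lemma~\ref{approximation}, and (i) implies (ii).

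Assume (ii). We prove $C_m=0$ by induction on $m\leq n$. The case $m=0$ is clear, so let $m\geq1$ and $C_{m-1}=0$.

\step{Rational function fields.} The group $\K_m\F_p$ is finite, so $C_m(\F_p)=0$. Suppose that $C_m(K)=0$. By the induction hypothesis and Lemma~\ref{c_facts}~(i), the generators of $\K_mK(t)$ described after \eqref{affine_line} all lie in $L_m(K(t))$. Hence $C_m$ vanishes on every field $\F_p(t_1,\ldots,t_d)$.

\step{Finitely generated fields.} Write such a field as $k=k_0(\theta)$, with $k_0$ purely transcendental over $\F_p$ and $\theta$ separable algebraic over $k_0$. Let $E_0$ be the quotient field of a Cohen ring of $k_0$. Let $P$ be a monic lift of the minimal polynomial of $\theta$, and $E=E_0(a)$ with $P(a)=0$. This is the unramified extension with residue field $k$, and $a$ reduces to $\theta$.

Let $\O\subset E_0(t)$ be the valuation ring of the restriction of $v_{a,p}$. It has uniformiser $p$. Its residue field is a subfield of $k(u)$, where $t=a+pu$. The elements $t$ and $P(t)/p$ of $\O$ reduce to $\theta$ and $\bar P'(\theta)u$, and $\bar P'(\theta)\neq0$. So the residue field of $\O$ is all of $k(u)$.

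Let $x\in\K_mk$. By (ii) for this ring $\O$, there are $y\in\K_{m+1}E_0(t)$ and an integer $r\geq1$ such that the residue of $y$ is the image of $rx$ in $\K_mk(u)$. Lemma~\ref{gauss} provides a finite extension $E'/E$, with residue field $k'$ and ramification index $e$, and an element $\gamma\in\K_mk'$.

We evaluate $\gamma$ in two ways, taking residues over $E'$. On the one hand, $\partial_{0,1}(y)$ comes from $\K_mk_0(t)$, because $y$ is defined over $E_0$. As $C_m(k_0(t))=0$, the class of $\gamma$ vanishes in $C_m(k'(t))$, and hence in $C_m(k')$ by Lemma~\ref{c_facts}~(ii). On the other hand, $\partial_{a,p}(y)=erx$. So $erx$ vanishes in $C_m(k'(u))$, and hence in $C_m(k)$. This group is torsion-free, so $x\in L_m(k)$.
\end{proof}

Combining the theorem with the reduction to discrete valuation rings in \cite{gillet_levine,skalit}, we arrive at the following.

\begin{cor}
If the Gersten conjecture holds with rational coefficients for all discrete valuation rings, then it holds with integral coefficients for all discrete valuation rings and for all unramified regular local rings.
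\end{cor}

\begin{remark}
For an individual discrete valuation ring which is not henselian, we only obtain that the kernel of $\K_n\O\to\K_nF$ is divisible. We do not know whether it is always torsion-free.
\end{remark}

\appendix

\section{Denominators in the weight decomposition}\label{app_denominators}

This is the usual degeneration argument with Adams operations, cf.~\cite[VI.4]{weibel}. We spell it out because we need a single denominator for all classes.

\begin{proof}[Proof of Lemma~\ref{denominators}]
Only finitely many weights $w$ occur, so we may treat them one at a time. Let $I\subseteq(\K_mX)_\Q$ be the group of integral elements, $I^{\geq w}$ the image of the $w$-th step of the filtration, and $\pr_w$ the projection onto weight $w$. We let $k$ take the values $2$ and $3$, and use that $G[\frac12]\cap G[\frac13]=G$ for every subgroup $G$ of a $\Q$-vector space.

A differential from weight $w$ to weight $w'\neq w$ is killed by $k^w-k^{w'}$ after inverting $k$. Hence its image has finite exponent. Only finitely many nonzero differentials leave $\Ho^{2w-m}(X,\Z(w))$, since $\Ho^i(X,\Z(w'))=0$ for $i>w'+\dim X$. So there is $N_1\geq1$ with
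\[
N_1\Lambda_m^w(X)\subseteq\pr_w(I^{\geq w})\subseteq\Lambda_m^w(X).
\]

The operator $\prod_{j\neq w}(\psi^k-k^j)$, with $j$ running through the occurring weights, preserves $I[\frac1k]$. It is a nonzero integer multiple of $\pr_w$. Hence $N_2\pr_w(I)\subseteq I$ for some $N_2\geq1$, and so $N_1N_2\Lambda_m^w(X)\subseteq I$.

The operator $\prod_{0\leq j<w}(\psi^k-k^j)$ maps $I[\frac1k]$ into $I^{\geq w}[\frac1k]$, and it acts in weight $w$ as a nonzero integer. Hence $N_3\pr_w(I)\subseteq\Lambda_m^w(X)$ for some $N_3\geq1$. We take $N=N_1N_2N_3$.
\end{proof}

\section{Frobenius on de Rham cohomology}

The following estimate is a special case of the theorem of \df{Berthelot} and \df{Ogus} on the image of Frobenius \cite[\S8]{berthelot_ogus}. For charts there is a short direct proof.

\begin{lemma}\label{de_rham}
For every chart $B$ and $a\geq0$ we have $p^a\Ho^a(\Omega_B^\bullet)\subseteq\phi^*\Ho^a(\Omega_B^\bullet)$.
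\end{lemma}
\begin{proof}
The $B$-module $\Omega_B^a$ is free on the $a$-fold exterior products $\dlog t_I$ of the forms $\dlog t_j$. We have $df=\sum_j\theta_j(f)\dlog t_j$, where $\theta_j=t_j\,\partial/\partial t_j$. Moreover
\[
B=\bigoplus_{\alpha\in\{0,\ldots,p-1\}^d}t^\alpha\phi(B)\qquad\text{and}\qquad\theta_j\bigl(t^\alpha\phi(f)\bigr)=t^\alpha\phi\bigl(\alpha_jf+p\,\theta_j(f)\bigr).
\]
So $\Omega_B^\bullet$ is the direct sum of the subcomplexes $\Omega_\alpha^\bullet$ of forms with coefficients in $t^\alpha\phi(B)$.

Let $\theta_j$ act on the coefficients of forms. By Cartan's formula this operator is null-homotopic on each $\Omega_\alpha^\bullet$. If $\alpha_j\neq0$, it is also bijective on $\Omega_\alpha^\bullet$, because $B$ is $p$-adically complete. Hence $\Omega_\alpha^\bullet$ is acyclic for $\alpha\neq0$.

Thus every class of degree $a$ is represented by a closed form $\omega=\sum_I\phi(f_I)\dlog t_I$. Put $\omega':=\sum_If_I\dlog t_I$. Then $\phi^*\omega'=p^a\omega$, and $\omega'$ is closed since $\phi^*$ is injective on forms.
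\end{proof}

\end{document}
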